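# The CHSH Game in the High-Noise Regime: Exact Values and Rigidity Without a Trace Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players share arbitrarily many copies of a two-qubit state with maximally mixed marginals and maximal correlation at most $\rho$. Fu, Qin, Xu and Yao bounded their CHSH winning probability by $\frac12+\frac{\sqrt2}{4}\rho$, assuming traceless observables. For unrestricted measurements, the best known bounds, due to Kundu and Lalonde, do not match any known strategy. We prove the bound $\frac12+\frac{\sqrt2}{4}\rho$ for all measurements whenever $\rho\ge 3/4$. This determines the many-copy value of depolarized EPR pairs outside the window $2/3<\rho<3/4$, and to within $0.0074$ inside it. For independent bit and phase flips we determine the value at every noise rate. We also prove rigidity from the winning probability alone, with optimal dependence on the error and on $1-\rho$. The proofs interpolate between a symmetric extension of a noisier state and a version of Tsirelson's bound that penalizes biased answers.

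## 1 Introduction

The CHSH game [1] is the basic test of quantum nonlocality. For one copy of a two-qubit state, the optimal violation is given by the Horodecki formula [2]. With many copies the players can measure collectively, and this sometimes raises the violation [3] or even creates one [4]. For depolarized EPR pairs, Liang and Doherty [3] numerically found no gain with up to four copies and suggested that, for some of these states, no number of copies helps.

Fu, Qin, Xu and Yao [5] proved that no number of copies helps if all observables are traceless. They also proved a rigidity theorem, which relies on an additional statistical test of the traces. Their first open problem asks what happens without this restriction.

**Question 1.1.** What is the value of the CHSH game with arbitrarily many noisy EPR pairs and arbitrary measurements?

**Question 1.2.** Does a near-optimal winning probability, with no other test, certify the measurements?

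The restriction matters because the identity component of an observable is not damped by noise, so biased answers could help. Kundu and Lalonde [6] gave the best bounds we know of for Question 1.1. For maximal correlation $\rho$ and unital noise, they bound the winning probability by

$$\min\Big\{\frac12+\frac1{4\sqrt{1-\rho^2}},\ \frac12+\frac{\sqrt{1+\rho}}4\Big\}. \tag{1}$$

They leave open whether more than one copy can help.

### 1.1 Main Results

Let $\mathcal S_\rho$ be the set of two-qubit states with maximally mixed marginals and quantum maximal correlation [7] at most $\rho$. This is the noise model of [5].

**Optimal values.** Our main theorem removes the trace assumption for this whole class when $\rho\ge3/4$.

**Theorem 1.3 (General noise, informal).** *With any number of copies of $\Psi\in\mathcal S_\rho$ and any measurements, the winning probability is at most $\frac12+\frac{\sqrt2}4\rho$ if $\rho\ge3/4$, and at most $3/4$ if $\rho\le2/3$. In between, it is at most the linear interpolation of these two bounds.*

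For depolarized EPR pairs, both outer bounds are attained with at most one copy. The range $\rho\le2/3$ follows from known results on symmetric extensions [8, 9]. The contribution here is the range $\rho>2/3$. The table gives winning probabilities for depolarizing noise, to four decimals.

| $\rho$ | $2/3$ | $1/\sqrt2$ | $3/4$ | $0.9$ |
|---|---|---|---|---|
| Bound (1) | 0.8227 | 0.8266 | 0.8307 | 0.8446 |
| Theorem 1.3 | 0.7500 | 0.7574 | 0.7652 | 0.8182 |
| One copy | 0.7500 | 0.7500 | 0.7652 | 0.8182 |

For a second standard noise model, no gap remains.

**Theorem 1.4 (Bit and phase flips, informal).** *Suppose each EPR pair suffers a bit flip and, independently, a phase flip, each with probability $(1-\rho)/2$. For every $\rho\in[0,1]$, the many-copy value is $\max\{\frac34,\frac12+\frac{\sqrt2}4\rho\}$.*

**Rigidity.** We answer Question 1.2 affirmatively wherever these theorems give an exact nonclassical value and $\rho<1$.

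**Theorem 1.5 (Rigidity, informal).** *Let $\Psi\in\mathcal S_\rho$ with $3/4\le\rho<1$. If a strategy wins with probability $\frac12+\frac{\sqrt2}4\rho-\epsilon$, its observables are $O(\sqrt{\epsilon/(1-\rho)})$-close to the ideal ones on a single shared pair, up to single-qubit unitaries.*

The error in [5] is $O(\sqrt\epsilon/(1-\rho))$, even for traceless observables. Our error is optimal up to a constant. We derive two consequences. The Horodecki formula gives the many-copy value on an open set of Bell-diagonal states (Theorem 4.3). The 2-out-of-$N$ CHSH game also needs no trace test (Corollary 4.4).

**Applications.** For a source of this type, an observed CHSH value $S\ge3/\sqrt2$ certifies maximal correlation at least $S/(2\sqrt2)$, with untrusted measurements. Also, measurement certification based on [5] can omit its separate trace test in the ranges above.

## 2 Preliminaries

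### 2.1 Basic Notation and Pauli Analysis

Let $\tau$ be the normalized trace on $n$ qubits. For Hermitian $P,Q$, put $\langle P,Q\rangle=\tau(PQ)$ and $\|P\|_p=\tau(|P|^p)^{1/p}$. Distances are measured in $\|\cdot\|_2$, and $O(\cdot)$ hides absolute constants only.

An *observable* is a Hermitian $D$ with $-I\preceq D\preceq I$. It describes an arbitrary two-outcome POVM. It is *sharp* if $D^2=I$.

Set $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(I,Z,X,Y)$. For $x\in\{0,1,2,3\}^n$, let $\sigma_x=\bigotimes_k\sigma_{x_k}$ and $\hat D(x)=\langle D,\sigma_x\rangle$. The *degree* $|x|$ is the number of nonzero entries of $x$. We write $D^{=1}$ for the degree-one part of $D$, and $W_1(D)=\|D^{=1}\|_2^2$.

### 2.2 Noise Models

Up to local unitaries, an entangled two-qubit state with maximally mixed marginals has the form [5, 10]

$$\Psi_c=\frac14\sum_{j=0}^3c_j\,\sigma_j\otimes\sigma_j^T,\qquad 1=c_0\ge c_1\ge c_2\ge c_3\ge0 .$$

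Its maximal correlation is $c_1$. Its eigenvalues are $\frac14(1\pm c_1\pm c_2\pm c_3)$ with an even number of minus signs. Thus $\Psi_c$ is a state exactly when $c_1+c_2-c_3\le1$.

Depolarizing noise corresponds to $(c_1,c_2,c_3)=(\rho,\rho,\rho)$. Independent bit and phase flips correspond to $(\rho,\rho,\rho^2)$, and we call that state $\Gamma_\rho$.

As in [5], we move the noise onto the Pauli coefficients:

$$\mathrm{Tr}\big[(P\otimes Q^T)\Psi_c^{\otimes n}\big]=\sum_x\lambda_x\hat P(x)\hat Q(x),\qquad \lambda_x=\prod_kc_{x_k}.$$

We call $\lambda$ the *multiplier* of $\Psi_c$. If $c_1\le\rho$, then $0\le\lambda_x\le\rho^{|x|}$.

### 2.3 The CHSH Game

Alice's observables are $A_0,A_1$ and Bob's are $B_0^T,B_1^T$. The letter $D$ ranges over $A_0,A_1,B_0,B_1$. For any real array $v=(v_x)$, define

$$S[v]=\sum_xv_x\sum_{i,j\in\{0,1\}}(-1)^{ij}\hat A_i(x)\hat B_j(x).$$

This is linear in $v$. The CHSH value of the strategy is $S=S[\lambda]$, and its winning probability is $\frac12+\frac S8$. Let $S^*(\Psi)$ be the supremum of $S$ over all $n$ and all observables.

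Constant answers give $S=2$. For one copy of $\Psi_c$, the maximum over sharp traceless observables is $2\sqrt{c_1^2+c_2^2}$ [2].

Put $a_i=\tau(A_i)$, $b_j=\tau(B_j)$ and $\mu=(a_0,a_1,b_0,b_1)$. The *bias* of the strategy is $m=\|\mu\|_\infty$.

For $\kappa\ge0$, the function $S+\kappa m$ is convex in each observable, and every observable is a mixture of sharp ones. It therefore suffices to bound $S+\kappa m$ for sharp observables.

We use Tsirelson's sum of squares [11] one Pauli coefficient at a time. Define

$$F_i=\frac12\Big(A_i+\frac{B_0+(-1)^iB_1}{\sqrt2}\Big),\qquad G_i=\frac12\Big(A_i-\frac{B_0+(-1)^iB_1}{\sqrt2}\Big),$$

and set $f_x=\hat F_0(x)^2+\hat F_1(x)^2$ and $g_x=\hat G_0(x)^2+\hat G_1(x)^2$. Expanding gives

$$S[v]=\sqrt2\sum_xv_x(f_x-g_x),\qquad f_x+g_x=\frac12\sum_D\hat D(x)^2. \tag{2}$$

Hence $\sum_x(f_x+g_x)\le2$, with equality for sharp observables.

### 2.4 Known Results

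A state $\varphi_{AB}$ is *extendible* if some state on $ABB'$ has both its $AB$ and its $AB'$ marginal equal to $\varphi$.

**Fact 2.1** [9]. *A two-qubit state $\varphi$ is extendible if and only if $\mathrm{Tr}\,\varphi_B^2\ge\mathrm{Tr}\,\varphi^2-4\sqrt{\det\varphi}$.*

**Fact 2.2** (Friedgut–Kalai–Naor [12]). *If $h:\{\pm1\}^n\to\{\pm1\}$ has Fourier weight at least $1-\delta$ on degree one, then $h$ is $O(\sqrt\delta)$-close in $L^2$ to a coordinate function or its negative.*

The next lemma applies the argument of Terhal, Doherty and Schwab [8]; see also [13] for its use with many lossy channels. The proof is in Appendix A.

**Lemma 2.3.** *$S^*(\Psi_c)=2$ if $c_1\le2/3$, and $S^*(\Gamma_\rho)=2$ if $\rho\le1/\sqrt2$.*

## 3 The CHSH Value Under Noise

### 3.1 Independent Bit and Phase Flips

We begin with the model in which the interpolation is simplest.

**Theorem 3.1.** *If $1/\sqrt2\le\rho\le1$, every strategy on $\Gamma_\rho^{\otimes n}$ satisfies*

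$$S\le2\sqrt2\rho-(\sqrt2\rho-1)\,m .$$

*Consequently $S^*(\Gamma_\rho)=\max\{2,2\sqrt2\rho\}$ for all $\rho\in[0,1]$.*

The proof uses the fact that bias is costly on a maximally entangled state. The block argument below is the one that explains why such states in odd dimension miss Tsirelson's bound [3, 14].

**Lemma 3.2.** *Sharp observables satisfy $\sum_xg_x\ge(1-1/\sqrt2)m$. Hence, if $0\le v_x\le w$ for all $x$, then*

$$S[v]\le w\big(2\sqrt2-(\sqrt2-1)m\big).$$

*Proof.* Let $\mathbf 1$ be the all-ones array. By (2), $S[\mathbf 1]=2\sqrt2(1-\sum_xg_x)$. The expression $S[\mathbf 1]$ is symmetric in the players, so assume that one of Bob's observables attains the bias $m$. By Hölder's inequality,

$$S[\mathbf 1]\le\tau\big(|B_0+B_1|+|B_0-B_1|\big).$$

Jordan's lemma splits $B_0,B_1$ into common irreducible blocks of dimension one or two. On a one-dimensional block, the operator inside the trace equals $2$. On a two-dimensional block, both $B_j$ are traceless and that operator equals $2(\cos\theta+\sin\theta)I\preceq2\sqrt2 I$ for some $\theta$.

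Only the one-dimensional blocks contribute to $\tau(B_j)$, so they occupy at least a fraction $m$ of the dimension. Thus $S[\mathbf 1]\le2\sqrt2-(2\sqrt2-2)m$, which gives the first claim. The second follows from $S[v]\le\sqrt2\,w\sum_xf_x=\sqrt2\,w(2-\sum_xg_x)$. ∎

*Proof of Theorem 3.1.* We may take the observables sharp. The multiplier of $\Gamma_\rho$ is $\rho^{d(x)}$, where $d(x)$ counts each $X$ or $Z$ in $\sigma_x$ once and each $Y$ twice. Put $r=1/\sqrt2$ and write $\rho=(1-w)r+w$, so that $w=(\sqrt2\rho-1)/(\sqrt2-1)$. Since $t\mapsto t^d$ is nondecreasing and convex for every integer $d\ge0$,

$$0\le v_x:=\rho^{d(x)}-(1-w)r^{d(x)}\le w .$$

The array $r^{d(x)}$ is the multiplier of $\Gamma_r$, on which the same observables score at most $2$ by Lemma 2.3. By linearity and Lemma 3.2,

$$S\le2(1-w)+w\big(2\sqrt2-(\sqrt2-1)m\big)=2\sqrt2\rho-(\sqrt2\rho-1)m .$$

Lemma 2.3 covers $\rho\le r$, and the lower bounds are those of Section 2.3. ∎

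### 3.2 General Noise

The last proof is tight because $\Gamma_\rho$ becomes extendible exactly at its single-copy CHSH threshold. Depolarized pairs become extendible only at $\rho=2/3$, so the general case needs a finer estimate.

**Theorem 3.3.** *Let $\Psi\in\mathcal S_\rho$. Every strategy on $\Psi^{\otimes n}$ satisfies*

$$S\le\begin{cases}2\sqrt2\rho-m/2500, & 3/4\le\rho\le1,\\[2pt] 2+(12\rho-8)\big(3/\sqrt2-2\big), & 2/3\le\rho\le3/4,\\[2pt] 2, & \rho\le2/3.\end{cases}$$

*In particular, $S^*(\Psi_c)=2\sqrt2\rho$ whenever $c_1=c_2=\rho\ge3/4$.*

The additional ingredient is that bias pushes Pauli weight out of degree one. The following lemma is the operator version of a standard bound for Boolean functions.

**Lemma 3.4.** *Every observable satisfies $W_1(D)\le1-|\tau(D)|$.*

*Proof.* Assume $\tau(D)\ge0$ and let $P=(I-D)/2$. The map $\Theta(P)=Y^{\otimes n}P^TY^{\otimes n}$ preserves positivity and sends $\sigma_x$ to $(-1)^{|x|}\sigma_x$. Therefore

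$$0\le\langle P,\Theta(P)\rangle=\|P\|_2^2-2\sum_{|x|\text{ odd}}\hat P(x)^2 .$$

It follows that $W_1(D)=4W_1(P)\le2\|P\|_2^2\le2\tau(P)=1-\tau(D)$. ∎

Let $C=\sum_{i,j}(-1)^{ij}a_ib_j$, and define the linear function

$$M(u_0,u_1,u_2)=2\sqrt2u_1-(\sqrt2-1)u_2m+\Big(u_0-\frac{u_2}2\Big)C-\frac{u_2}{2\sqrt2}\|\mu\|_2^2-\frac{u_1-u_2}{\sqrt2}\|\mu\|_1 .$$

**Proposition 3.5.** *Let the observables be sharp and let $u_1\ge u_2\ge0$. Suppose that $v_{\mathbf 0}=u_0$, that $0\le v_x\le u_1$ for $|x|=1$, and that $0\le v_x\le u_2$ for $|x|\ge2$. Then $S[v]\le M(u_0,u_1,u_2)$.*

*Proof.* By (2),

$$S[v]\le u_0C+\sqrt2\,u_2\sum_{x\ne\mathbf 0}f_x+\sqrt2(u_1-u_2)\sum_{|x|=1}f_x .$$

Lemma 3.4 and (2) bound the last sum by $2-\frac12\|\mu\|_1$. The first sum equals $2-\sum_xg_x-f_{\mathbf 0}$, where

$$f_{\mathbf 0}=\frac14\|\mu\|_2^2+\frac{C}{2\sqrt2}.$$

Substituting the lower bound on $\sum_xg_x$ from Lemma 3.2 gives the claim. ∎

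The number of copies has now disappeared, and what remains is an inequality in four real variables. We prove it in Appendix A.

**Lemma 3.6.** *For every $\mu\in[-1,1]^4$,*

$$\min\Big\{M\big(1,\tfrac34,\tfrac9{16}\big),\ \tfrac{11}8+M\big(\tfrac5{16},\tfrac7{24},\tfrac{37}{144}\big)\Big\}\le\frac3{\sqrt2}-\frac m{2500}.$$

*Proof of Theorem 3.3.* Separable states give $S\le2$, so assume $\Psi=\Psi_c$ with $c_1\le\rho$. Take the observables sharp. Lemma 2.3 covers $\rho\le2/3$.

For $0<r\le\rho$, put $\lambda^{(r)}_x=(r/\rho)^{|x|}\lambda_x$. This is the multiplier of $\frac r\rho\Psi_c+(1-\frac r\rho)\frac I4$, a state of the same form with maximal correlation at most $r$. For $\gamma\in[0,1]$,

$$0\le\lambda_x-\gamma\lambda_x^{(r)}\le\rho^{|x|}-\gamma r^{|x|}. \tag{3}$$

*The range $2/3\le\rho\le3/4$.* Write $\rho=\frac23(1-w)+\frac34w$, so $w=12\rho-8$. For $\beta\in\{0,\frac{11}{16}\}$, let

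$$\gamma=1-w+w\beta,\qquad v=\lambda-\gamma\lambda^{(2/3)},\qquad u_k=(3/4)^k-\beta(2/3)^k .$$

Then $v_{\mathbf 0}=wu_0$. By (3) and convexity, $0\le v_x\le wu_{|x|}$. The sequence $u_k$ is positive, and it is decreasing because

$$u_k-u_{k+1}=\tfrac14(3/4)^k-\tfrac\beta3(2/3)^k>0 .$$

Lemma 2.3 and Proposition 3.5 therefore give

$$S\le2\gamma+S[v]\le2(1-w)+w\big(2\beta+M(u_0,u_1,u_2)\big).$$

The two choices of $\beta$ produce the two expressions in Lemma 3.6. Hence

$$S\le2(1-w)+w\Big(\frac3{\sqrt2}-\frac m{2500}\Big). \tag{4}$$

*The range $\rho\ge3/4$.* Now write $\rho=\frac34(1-w)+w$. By (3) and convexity, the entries of $\lambda-(1-w)\lambda^{(3/4)}$ lie in $[0,w]$. Apply Lemma 3.2 to this array, and apply (4) at the endpoint $3/4$ to $\lambda^{(3/4)}$. This gives

$$S\le(1-w)\Big(\frac3{\sqrt2}-\frac m{2500}\Big)+w\big(2\sqrt2-(\sqrt2-1)m\big)\le2\sqrt2\rho-\frac m{2500}.$$

If $c_1=c_2=\rho$, one copy attains $2\sqrt2\rho$. ∎

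For depolarizing noise, the gap between Theorem 3.3 and the lower bound $\max\{2,2\sqrt2\rho\}$ is largest at $\rho=1/\sqrt2$. There it equals $(6\sqrt2-8)(3/\sqrt2-2)<0.059$, which is less than $0.0074$ in winning probability.

## 4 Rigidity and Its Consequences

### 4.1 CHSH

We consider two cases:

- **(a)** $\Psi\in\mathcal S_\rho$ with $3/4\le\rho<1$, and $\kappa=1/2500$;
- **(b)** $\Psi=\Gamma_\rho$ with $1/\sqrt2<\rho<1$, and $\kappa=\sqrt2\rho-1$.

In both cases Section 3 gives $S\le2\sqrt2\rho-\kappa m$.

**Theorem 4.1.** *There is an absolute constant $\eta_0>0$ with the following property. In case (a) or (b), suppose that*

$$S\ge2\sqrt2\rho-\epsilon\qquad\text{and}\qquad\eta:=\frac{\epsilon}{\kappa(1-\rho)}\le\eta_0 .$$

*Then $\Psi$ is entangled. Writing it as $\Psi_c$, we have $m\le\epsilon/\kappa$ and $c_2\ge\rho-6\epsilon/\kappa$. Moreover, there are an index $k$ and a unitary $U$ on qubit $k$ such that*

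$$UA_0U^*,\quad UA_1U^*,\quad UB_0U^*,\quad UB_1U^*$$

*are $O(\sqrt\eta)$-close to $Z$, $X$, $\frac{Z+X}{\sqrt2}$, $\frac{Z-X}{\sqrt2}$ on qubit $k$, respectively.*

Bob's physical observables are the transposes $B_j^T$, so he applies $\bar U$. The bound on $c_2$ is linear in $\epsilon$, whereas the one in [5] is of order $\sqrt\epsilon$.

We use the quantum FKN theorem [15, 16] in the following form, which allows unsharp observables.

**Lemma 4.2.** *If $W_1(D)\ge1-\delta$, then $D$ is $O(\sqrt\delta)$-close to a sharp traceless observable on one qubit.*

*Proof.* Write $D^{=1}=\sum_k\alpha_ks_k$, where $s_k$ is sharp, traceless and supported on qubit $k$. The $s_k$ commute and are independent uniform signs under $\tau$. Let $H=\mathrm{sgn}(D^{=1})$, with $\mathrm{sgn}\,0=1$. Then

$$\langle H,D^{=1}\rangle=\tau|D^{=1}|\ge\langle D,D^{=1}\rangle=W_1(D).$$

Hence $\|H-D^{=1}\|_2^2\le\delta$, and also $\|D-D^{=1}\|_2^2\le\delta$. Now apply Fact 2.2 to $H$, viewed as a Boolean function of the $s_k$. ∎

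*Proof of Theorem 4.1.* In case (a), a small $\eta_0$ forces $S>2$, so $\Psi$ is entangled. In case (b), it is entangled by definition. Section 3 gives $m\le\epsilon/\kappa$, so $f_{\mathbf 0}\le2m^2\le2\epsilon/\kappa$.

By (2), $\sum_x\lambda_xf_x\ge2\rho-\epsilon/\sqrt2$. Rearranging,

$$\rho\Big(2-\sum_xf_x\Big)+\sum_{x\ne\mathbf 0}(\rho-\lambda_x)f_x\le\frac\epsilon{\sqrt2}+(1-\rho)f_{\mathbf 0}\le\frac{3\epsilon}\kappa. \tag{5}$$

Every term on the left is nonnegative, and $\rho-\lambda_x\ge\rho(1-\rho)$ when $|x|\ge2$. Therefore

$$\sum_{|x|=1}f_x\ge2-O(\eta),\qquad\sum_xg_x=O(\eta).$$

By (2), the first estimate gives $W_1(D)\ge1-O(\eta)$ for all four observables. Let $\tilde D$ be the single-qubit approximation from Lemma 4.2. The second estimate gives

$$\Big\|\tilde A_i-\frac{\tilde B_0+(-1)^i\tilde B_1}{\sqrt2}\Big\|_2=O(\sqrt\eta).$$

Comparing norms yields $\langle\tilde B_0,\tilde B_1\rangle=O(\sqrt\eta)$, and then

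$$\langle\tilde A_0,\tilde A_1\rangle=O(\sqrt\eta),\qquad\langle\tilde A_i,\tilde B_j\rangle=\frac{(-1)^{ij}}{\sqrt2}+O(\sqrt\eta). \tag{6}$$

Traceless operators on different qubits are orthogonal, so all four act on the same qubit $k$. The Bloch vectors of $\tilde A_0$ and $\tilde A_1$ are nearly orthogonal. A unitary $U$ on that qubit thus brings them within $O(\sqrt\eta)$ of $Z$ and $X$. The claim for $B_0,B_1$ follows from the approximate linear relation above.

Finally, $F_i=A_i-G_i$ is $O(\sqrt\eta)$-close to $\tilde A_i$. Two orthonormal vectors in $\mathbb R^3$ have total squared weight at least $1$ on the last two axes. So the strings with $\sigma_2$ or $\sigma_3$ on qubit $k$, and $I$ elsewhere, have total $f$-weight at least $1/2$. By (5), $(\rho-c_2)/2\le3\epsilon/\kappa$. ∎

**Remark (Optimality).** Take two depolarized pairs, and conjugate all four ideal observables on the first qubit by $e^{\mathrm i\phi\,Y\otimes Y/2}$. Each then has weight $\cos^2\phi$ in degree one and $\sin^2\phi$ in degree two, and $G_0=G_1=0$. By (2), $\epsilon=2\sqrt2\rho(1-\rho)\sin^2\phi$. Each observable is at distance at least $|\sin\phi|$ from every single-qubit operator. So the order $\sqrt{\epsilon/(1-\rho)}$ cannot be improved in case (a).

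### 4.2 Unequal Correlation Coefficients

When $c_2<c_1$, the bound $2\sqrt2c_1$ exceeds the single-copy value. Rigidity closes this gap when the two coefficients are close.

**Theorem 4.3.** *There is an absolute constant $\delta_0>0$ such that, if $3/4\le c_1<1$ and $c_1-c_2\le\delta_0(1-c_1)^3$, then*

$$S^*(\Psi_c)=2\sqrt{c_1^2+c_2^2}.$$

*Proof.* Put $\rho=c_1$ and $h=2\sqrt{c_1^2+c_2^2}$. Fix $n$ and an optimal strategy, which we may take sharp. Since $S\ge h\ge2\sqrt2c_2$, Theorem 4.1 applies with $\eta=O(\delta_0(1-\rho)^2)$. Let $k$ be the qubit it selects.

Write $D=\alpha_Ds_D+D'$. Here $\alpha_Ds_D$ is the part of $D^{=1}$ on qubit $k$, with $s_D$ sharp and $\alpha_D\ge0$. Then

$$\delta_D:=\|D'\|_2^2=1-\alpha_D^2=O(\eta).$$

The two parts have disjoint Pauli supports, so $S=S_{\rm main}+S_{\rm rest}$.

*The main part.* Let $T$ be the linear map $\sigma_x\mapsto\lambda_x\sigma_x$, and put $e_{ij}=(-1)^{ij}\langle Ts_{A_i},s_{B_j}\rangle$. The single-copy bound gives $\sum_{i,j}e_{ij}\le h$.

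By (5) and the bound on $f_{\mathbf 0}$, we have $\|TF_i-\rho F_i\|_2=O(\sqrt\eta)$. Since $F_i$ is $O(\sqrt\eta)$-close to $s_{A_i}$, (6) gives $e_{ij}=\rho/\sqrt2+O(\sqrt\eta)$. Using $1-\alpha_D\alpha_E\ge(\delta_D+\delta_E)/2$, we obtain

$$S_{\rm main}=\sum_{i,j}\alpha_{A_i}\alpha_{B_j}e_{ij}\le h-\Big(\frac\rho{\sqrt2}-O(\sqrt\eta)\Big)\sum_D\delta_D .$$

*The remainder.* Let $L_D$ be the part of $D'$ of degree at most one. Applying (2) to the operators $D'$ gives

$$S_{\rm rest}\le\frac1{\sqrt2}\sum_D\big(\rho^2\delta_D+\|L_D\|_2^2\big).$$

Put $P=I-\frac12(Ds_D+s_DD)$. Then $0\preceq P\preceq2I$ and $\tau(P)=1-\alpha_D\le\delta_D$, so $\|P\|_{4/3}=O(\delta_D^{3/4})$.

The operator $L_D$ acts trivially on qubit $k$. Hence $\tau(Ps_DL_D)=-\tau(DL_D)=-\|L_D\|_2^2$. It is also an affine function of commuting independent signs, so $\|L_D\|_4\le3^{1/4}\|L_D\|_2$. Hölder's inequality now gives

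$$\|L_D\|_2^2\le\|P\|_{4/3}\|L_D\|_4=O(\delta_D^{3/4})\,\|L_D\|_2 .$$

Thus $\|L_D\|_2^2=O(\delta_D^{3/2})=O(\sqrt\eta)\,\delta_D$. Adding the two parts,

$$S\le h-\frac1{\sqrt2}\big(\rho(1-\rho)-O(\sqrt\eta)\big)\sum_D\delta_D .$$

For small enough $\delta_0$, the right side is at most $h$. ∎

### 4.3 The 2-out-of-$N$ CHSH Game

We use the version in [5] of the game of Chao, Reichardt, Sutherland and Vidick [17]. The referee uniformly chooses a player, distinct indices $i,j\in[N]$, and bits $x,y,z$. The chosen player receives $(i,x)$ and returns one bit. The other receives the set $\{(i,y),(j,z)\}$ and returns one bit per index. The CHSH condition is checked on index $i$.

**Corollary 4.4.** *In case (a) or (b), every strategy wins with probability at most $\frac12+\frac{\sqrt2}4\rho$.*

*Suppose a strategy is within $\epsilon$ of this bound, and let $\eta=\epsilon/(\kappa(1-\rho))$. If $N^2\eta$ is below a suitable absolute constant, then each player has distinct qubits $k_1,\dots,k_N$ with the following property. Up to a unitary on qubit $k_i$, that player's observables for $(i,0)$ and $(i,1)$ are $O(\sqrt{N\eta})$-close to $Z$ and $X$ on that qubit.*

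The corresponding error in [5] grows linearly in $N$.

*Proof.* Fixing the chosen player and $(i,j,z)$ leaves an ordinary CHSH game. Section 3 bounds each such subgame, which proves the first claim.

The deficits of the subgames are nonnegative, so each is $O(N^2\epsilon)$. For each player and each $i$, some $(j,z)$ has deficit $O(N\epsilon)$. Theorem 4.1 applied to that subgame gives $k_i$ and the stated approximation.

Suppose $k_i=k_j$ with $i\ne j$. Let $\{E_{\pm\pm}\}$ be the other player's POVM on $\{(i,0),(j,z)\}$, with marginal observables $R,R'$. Apply Theorem 4.1 to the subgames testing $i$ and $j$. It shows that $R$ and $R'$ are $O(N\sqrt\eta)$-close to sharp traceless observables $s$ and $s'_z$ on the same qubit. Here $s$ does not depend on $z$, and $s'_0\perp s'_1$.

Choose $z$ with $|\langle s,s'_z\rangle|\le1/\sqrt2$. Then

$$\tau|s+s'_z|+\tau|s-s'_z|\ge\sqrt{2+\sqrt2}+\sqrt{2-\sqrt2}>2.6 .$$

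On the other hand, $R+R'=2(E_{++}-E_{--})$ and $R-R'=2(E_{+-}-E_{-+})$. Hence $\tau|R+R'|+\tau|R-R'|\le2$. This is a contradiction when $N^2\eta$ is small. ∎

## 5 Discussion and Future Directions

In the nonclassical ranges treated above, the game itself enforces the trace condition of [5]: bias $m$ lowers the attainable CHSH value by at least $\kappa m$. Three questions remain open.

1. **The window.** We have not determined the value of depolarized EPR pairs for $2/3<\rho<3/4$, and we conjecture that it is $\max\{2,2\sqrt2\rho\}$. By the interpolation in Section 3.2, it would suffice to prove $S^*=2$ at the single point $\rho=1/\sqrt2$.

2. **Other Bell-diagonal states.** Is the many-copy value always $\max\{2,2\sqrt{c_1^2+c_2^2}\}$? Theorem 4.3 proves this only when $c_2$ is close to $c_1$.

3. **The Magic Square game.** We do not remove the trace condition from the Magic Square theorems of [5]. Our approach would need a good analogue of Lemma 3.2 for that game.

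## Appendix A: Deferred Proofs of Lemmas

*Proof of Lemma 2.3.* Tensor powers of an extendible state are extendible. On an extension, measure Bob's two observables on $B$ and $B'$, with outcomes $\xi_0,\xi_1\in\{\pm1\}$. Their joint law does not depend on Alice's question. Therefore

$$S\le\mathbb E|\xi_0+\xi_1|+\mathbb E|\xi_0-\xi_1|=2 .$$

It remains to check extendibility. For $\Psi_c$, the criterion of Fact 2.1 reads

$$c_1^2+c_2^2+c_3^2-1\le16\sqrt{\det\Psi_c}. \tag{7}$$

The states with $c_1\le2/3$ form a polytope with vertices

$$(0,0,0),\quad(\tfrac23,0,0),\quad(\tfrac12,\tfrac12,0),\quad(\tfrac23,\tfrac13,0),\quad(\tfrac23,\tfrac23,\tfrac13),\quad(\tfrac23,\tfrac23,\tfrac23).$$

At the first five, the left side of (7) is nonpositive. At the last, both sides equal $1/3$. Extendible states form a convex set, so the whole polytope is extendible.

For $\Gamma_\rho$, (7) becomes $2\rho^2+\rho^4-1\le(1-\rho^2)^2$, which holds exactly when $\rho^2\le1/2$. ∎

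*Proof of Lemma 3.6.* We first reduce to two variables.

**Claim.** *There is $t\in[0,m]$, depending only on $\mu$, such that for all $\kappa_1,\kappa_2\ge0$ and $\kappa_0\ge2\kappa_2$,*

$$\kappa_0C-\kappa_2\|\mu\|_2^2-\kappa_1\|\mu\|_1\le2\kappa_0mt-\kappa_2(m^2+2t^2)-\kappa_1(m+2t). \tag{8}$$

Let $a\ge a'$ be the moduli of $a_0,a_1$, and let $b\ge b'$ be those of $b_0,b_1$. By rearrangement, $C\le ab+ab'+a'b-a'b'$. This bound is symmetric in the players, so assume $b=m$. With $s=a'+b'$, we get $C\le ma+ms-a'b'$.

Let $\psi(t)=(\kappa_0m-\kappa_1)t-\kappa_2t^2$. The left side of (8) is at most

$$-\kappa_2m^2-\kappa_1m+\psi(a)+\big[\psi(s)-(\kappa_0-2\kappa_2)a'b'\big].$$

If $s\le m$, the bracket is at most $\psi(s)$. If $s>m$, then $(m-a')(m-b')\ge0$ gives $a'b'\ge m(s-m)$, so the bracket is at most

$$\psi(m)-\kappa_1(s-m)-\kappa_2(s-m)^2\le\psi(m).$$

Since $\psi$ is concave, the claim holds with $t=\frac12(a+\min\{s,m\})$.

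Let $E_1,E_2$ be the two expressions in the lemma, each minus $3/\sqrt2$. Apply (8) to $32E_1$ with $(\kappa_0,\kappa_1,\kappa_2)=(23,\,3\sqrt2,\,9/\sqrt2)$, and to $288E_2$ with $(53,\,5\sqrt2,\,37/\sqrt2)$. Both triples satisfy $\kappa_0\ge2\kappa_2$. We obtain

$$\begin{aligned}32E_1&\le46mt-\tfrac9{\sqrt2}(m^2+2t^2)-(21\sqrt2-18)m-6\sqrt2\,t,\\ 288E_2&\le396-264\sqrt2+106mt-\tfrac{37}{\sqrt2}(m^2+2t^2)-(79\sqrt2-74)m-10\sqrt2\,t.\end{aligned}$$

Rounding every coefficient upward gives $32E_1\le p(m,t)$ and $288E_2\le q(m,t)$, where

$$\begin{aligned}p&=46mt-6.36m^2-12.72t^2-11.69m-8.48t,\\ q&=22.65+106mt-26.16m^2-52.32t^2-37.72m-14.14t.\end{aligned}$$

We split the triangle $0\le t\le m\le1$ into three regions.

*Case 1: $m\ge0.77$.* Maximizing over all real $t$ gives

$$q\le22.65-37.72m-26.16m^2+\frac{(106m-14.14)^2}{209.28}.$$

The right side is convex in $m$. It is below $-0.14$ at $m=0.77$ and below $-0.9$ at $m=1$. Hence $q\le-0.14$.

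*Case 2: $0.7\le t\le m\le0.77$.* Here $\partial_tq=106m-14.14-104.64t<0$. On the line $t=0.7$, we have $\partial_mq=36.48-52.32m<0$ for $m\ge0.7$. Hence $q\le q(0.7,0.7)=-0.1672$.

*Case 3: $m\le0.77$ and $t\le0.7$.* If $m=0$, then $p=0$. Otherwise write $(m,t)=\theta(m',t')$ with $\theta=\max\{m/0.77,\,t/0.7\}\in[m,1]$. The point $(m',t')$ lies on one of the segments

$$\{0.77\}\times[0,0.7]\qquad\text{or}\qquad[0.7,0.77]\times\{0.7\}.$$

On the first, $\partial_tp=26.94-25.44t'>0$. On the second, $\partial_mp=20.51-12.72m'>0$. So $p(m',t')\le p(0.77,0.7)<-0.14$.

The linear part of $p$ is below $-8$ on both segments. Now $p(m,t)/\theta$ is a convex combination of $p(m',t')$ and that linear part. Hence $p(m,t)\le-0.14\theta\le-0.14m$.

In every case, $\min\{E_1,E_2\}\le-0.14m/288\le-m/2500$. ∎

## References

[1] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

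[2] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A **200**, 340 (1995).

[3] Y.-C. Liang and A. C. Doherty, *Better Bell inequality violation by collective measurements*, arXiv:quant-ph/0604045 (2006).

[4] M. Navascués and T. Vértesi, *Activation of nonlocal quantum resources*, Phys. Rev. Lett. **106**, 060403 (2011).

[5] H. Fu, M. Qin, H. Xu and P. Yao, *Nonlocal games in the high-noise regime: optimal quantum values and rigidity*, arXiv preprint (September 2025).

[6] S. Kundu and O. Lalonde, *Non-local games and communication complexity with noisy entanglement*, arXiv:2609.05122 (2026).

[7] S. Beigi, *A new quantum data processing inequality*, J. Math. Phys. **54**, 082202 (2013).

[8] B. M. Terhal, A. C. Doherty and D. Schwab, Phys. Rev. Lett. **90**, 157903 (2003).

[9] J. Chen, Z. Ji, D. Kribs, N. Lütkenhaus and B. Zeng, *Symmetric extension of two-qubit states*, Phys. Rev. A **90**, 032318 (2014).

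[10] R. Horodecki and M. Horodecki, Phys. Rev. A **54**, 1838 (1996).

[11] B. S. Cirel'son, Lett. Math. Phys. **4**, 93 (1980).

[12] E. Friedgut, G. Kalai and A. Naor, Adv. Appl. Math. **29**, 427 (2002).

[13] G. Scala and C. Lupo, *Recovery-free CHSH nonlocality with particle loss*, arXiv:2608.26407 (2026).

[14] S. Popescu and D. Rohrlich, Phys. Lett. A **169**, 411 (1992).

[15] A. Montanaro and T. J. Osborne, *Quantum boolean functions*, arXiv:0810.2435 (2008).

[16] D. P. Blecher, L. Gao and B. Xu, *Geometric influences on quantum Boolean cubes*, arXiv:2409.00224 (2024).

[17] R. Chao, B. W. Reichardt, C. Sutherland and T. Vidick, Quantum **2**, 92 (2018).
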